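\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks,bookmarksnumbered]{hyperref}

\numberwithin{equation}{section}
\newcommand{\car}{\curvearrowright}
\newcommand{\ovt}{\mathbin{\bar\otimes}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\renewcommand{\qedsymbol}{$\blacksquare$}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title[W$^*$-superrigidity for coinduced actions: a short proof]
{A short proof of W$^*$-superrigidity for coinduced actions}
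\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be an icc group which either has an infinite normal subgroup with the relative property (T), or is non-amenable and measure equivalent to a product of two infinite groups. Drimbe proved that the actions of $\Gamma$ coinduced from an amenable almost malnormal subgroup are W$^*$-superrigid. We give a short, self-contained proof of both cases. Its main ingredient is a new conjugacy criterion: a Cartan subalgebra is unitarily conjugate to the canonical one as soon as a single sequence in its normalizer correlates with a weakly null sequence in $L(\Gamma)$.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\subsection{Introduction.}
A free ergodic probability measure preserving (pmp) action $\Gamma\car(X,\mu)$ of a countable group gives rise to a II$_1$ factor $L^\infty(X)\rtimes\Gamma$ \cite{MvN36}, in which $L^\infty(X)$ is a {\it Cartan subalgebra}: it is maximal abelian and its normalizer generates the factor. The action is {\it W$^*$-superrigid} if every free ergodic pmp action $\Lambda\car Y$ with an isomorphic factor is {\it conjugate} to it, that is, isomorphic to it after an identification of $\Lambda$ with $\Gamma$.

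For amenable groups the factor does not depend on the action \cite{Co76}. Popa's strong rigidity theorem \cite{Po03,Po04} showed how much it can remember in the non-amenable case. Following work of Peterson \cite{Pe09}, concrete W$^*$-superrigid actions were found by Popa and Vaes \cite{PV09}. Ioana \cite{Io10} then proved that Bernoulli actions of infinite conjugacy class (icc) property (T) groups are W$^*$-superrigid. His method was extended to product groups by Ioana, Popa and Vaes \cite{IPV10}, to Gaussian actions by Boutonnet \cite{Bo12}, and by Drimbe to coinduced actions \cite{Dr17} and to Bernoulli actions of inner amenable groups \cite{Dr26}. All these proofs go through a detailed description of an embedding of the factor into its tensor square.

Very recently, Zhao \cite{Zh26} proved uniqueness of the Cartan subalgebra for plain Bernoulli actions of all non-amenable groups, by a delicate analysis of spectral measures. Together with cocycle superrigidity, this gives another approach to the case $\Sigma=\{e\}$ of the theorems below. Our purpose is to prove the theorems of \cite{Dr17} in full by a short argument that relies on neither approach.

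\subsection{Statement of the main results.}
We begin with the terminology.

\begin{definition}
Let $\Sigma<\Gamma$ be countable groups, put $I=\Gamma/\Sigma$ and fix a section $\phi:I\to\Gamma$. Let $\Sigma\car(X_0,\mu_0)$ be a pmp action on a non-trivial standard probability space. The {\it coinduced action} of $\Gamma$ on $(X,\mu)=(X_0,\mu_0)^I$ is given by
$$(gx)_{gi}=\big(\phi(gi)^{-1}g\phi(i)\big)\,x_i .$$
\end{definition}

The subgroup $\Sigma$ is {\it almost malnormal} if there is $\kappa\ge1$ such that any $\kappa$ distinct points of $I$ have a finite common stabilizer. A subgroup $H_0<H$ has the {\it relative property} (T) if for every $\varepsilon>0$ there are $\delta>0$ and a finite set $K\subset H$ such that, in any unitary representation of $H$, each $(K,\delta)$-invariant unit vector is within $\varepsilon$ of an $H_0$-invariant vector. Two countable groups are {\it measure equivalent} if they have commuting free measure preserving actions on a standard measure space, each with a fundamental domain of finite measure.

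\begin{main}[Drimbe, \cite{Dr17}]\label{A}
Let $\Sigma$ be an amenable almost malnormal subgroup of an icc group $\Gamma$. If $\Gamma$ has an infinite normal subgroup with the relative property (T), then every action of $\Gamma$ coinduced from $\Sigma$ is W$^*$-superrigid.
\end{main}

\begin{main}[Drimbe, \cite{Dr17}]\label{B}
Let $\Sigma$ be an amenable almost malnormal subgroup of an icc group $\Gamma$. If $\Gamma$ is non-amenable and measure equivalent to a product of two infinite groups, then every action of $\Gamma$ coinduced from $\Sigma$ is W$^*$-superrigid.
\end{main}

We prove the two statements at once in Theorem \ref{general}. The variant \cite[Theorem 6.3]{Dr17} for non-prime group von Neumann algebras is treated in Remark \ref{nonprime}.

The simplification comes from the following criterion, which needs no rigidity or amenability assumption. Write $A=L^\infty(X)$ and $M=A\rtimes\Gamma$. For $F\subset I$, let $A_F\subset A$ be the algebra of functions of the coordinates in $F$.

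\begin{main}\label{C}
Let $\Gamma$ be icc and let $\Gamma\car X$ be coinduced from an almost malnormal subgroup of infinite index. Let $B\subset M$ be a Cartan subalgebra which is not unitarily conjugate to $A$. Let $R=L(\Gamma)$, or $R=A_F$ with $F$ finite. Then for every bounded weakly null sequence $w_n\in R$ and all $x,y\in M$,
$$\sup_{v\in\mathcal N_M(B)}|\tau(v^*xw_ny)|\to0 .$$
\end{main}

The earlier conjugacy criteria \cite{Po04}, \cite{Io10}, \cite[Section 5]{Dr17} require a group of normalizing unitaries lying inside $L(\Gamma)$. Theorem \ref{C} only requires a sequence of them which correlates with $L(\Gamma)$.

\subsection{Comments on the proof.}
Suppose that $M=B\rtimes\Lambda$ is a second group measure space decomposition, and let $\Delta(bv_\lambda)=bv_\lambda\otimes v_\lambda$ be the comultiplication of \cite{PV09}. The proof in \cite{Dr17} first reduces the problem, by cocycle superrigidity, to conjugating $B$ onto $A$. It then conjugates $\Delta(L(\Gamma))$ into $L(\Gamma)\ovt L(\Gamma)$, locates the relative commutant of $\Delta(A)$ in $M\ovt M$, and determines $\Delta$ on $\Gamma$. These steps adapt Theorems 4.2, 5.1 and 6.1 of \cite{IPV10}.

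We never study $\Delta(A)$, and we use one tensor factor at a time. There are two ingredients, Theorem \ref{C} and a rigidity statement (Theorem \ref{rigid}) which places $\Delta(L(\Gamma))$ near $L(\Gamma)$ in a given tensor factor. If $B$ were not conjugate to $A$, then by Theorem \ref{C} the unitaries $v_\lambda$ would move away from $L(\Gamma)$ as $\lambda\to\infty$. This contradicts rigidity in the second factor. Once $B=A$, rigidity in the first factor yields the conjugacy directly. No cocycle superrigidity theorem is needed.

The rigidity statement also has a short proof. An estimate for the angle between two subspaces (Lemma \ref{angle}) takes the place of malleability, and a trace bound (Lemma \ref{normalizer}) controls normalizers. The results we quote are Popa's intertwining theorem, his conjugacy theorem for Cartan subalgebras, Singer's theorem, and standard facts on amenability and weak containment.

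Several ideas are borrowed. The transfer of rigidity from $\Gamma$ to a sequence in $\Lambda$ is due to Popa and Vaes \cite{PV09}. The estimates in Section \ref{abelian} descend from Ioana's dichotomy theorem \cite{Io10}, which plays commutation against the supports of Fourier coefficients and uses the largest Fourier coefficient of an element of $L(\Gamma)$; see also \cite{Po04,IPV10,Bo12}. The spectral gap argument and the control of normalizers through mixing are Popa's \cite{Po06,Po03}. Our deformation dilates the tensor length deformation of \cite{Io06,IPV10}; its realization by resampling also appears in \cite{Zh26}. The passage to a measure equivalent group is a form of the amplified comultiplication of \cite{Dr17}. The last step is a variant of the weak mixing arguments of \cite{Po05,Fu06}.

\section{Preliminaries}

\subsection{Terminology.}
Tracial von Neumann algebras $(\cM,\tau)$ have separable predual, except for ultrapowers. We write $\cU(\cM)$ for the unitary group. For a von Neumann subalgebra $R\subset\cM$, we denote by $\mathcal N_{\cM}(R)$ its normalizer, by $E_R$ the trace preserving conditional expectation, and by $\langle\cM,e_R\rangle$ the basic construction, with trace $\Tr(xe_Ry)=\tau(xy)$.

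\subsection{Coinduced actions.}\label{coinduced}
From now on $\Gamma$ is icc, $\Sigma$ is almost malnormal of infinite index, and $\Gamma\car X$ is coinduced from $\Sigma$. Let $u_g\in M$ be the canonical unitaries and put $\sigma_g=\Ad u_g$, so that $\sigma_g(A_F)=A_{gF}$. The letters $F,F',J$ always denote finite subsets of $I$. Almost malnormality is used in the following form:
\begin{equation}\label{malnormal}
\{g\in\Gamma: |gF\cap F'|\ge\kappa\}\quad\text{is finite for all }F,F'.
\end{equation}
Put $S_F=\{g\in\Gamma:gF\cap F\ne\emptyset\}$. This is a finite union of sets $g\Sigma g'$, so $S_F\neq\Gamma$ by B.~H.~Neumann's covering lemma. Hence the action is weakly mixing.

The action is also free. Indeed, suppose that $g\ne e$ moves only $d<\infty$ points of $I$, and take $|F|=d+\kappa$. Every conjugate of $g$ fixes at least $\kappa$ points of $F$, which contradicts \eqref{malnormal} since $\Gamma$ is icc. So there are infinitely many disjoint pairs $\{i,gi\}$ with $gi\neq i$. The corresponding events $(gx)_{gi}=x_{gi}$ are independent and have the same probability, which is less than $1$. Thus $gx\ne x$ almost everywhere.

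Let $\cH_J\subset L^2(X)$ be the tensor product of the spaces $L^2(X_0)\ominus\mathbb C1$ over the points of $J$, with $\cH_\emptyset=\mathbb C1$. Then
$$L^2(M)=\bigoplus_{J}\bigoplus_{k\in\Gamma}\cH_Ju_k .$$
The {\it supports} of a vector are the sets $J$ at which it has a non-zero component. Let $\Pi_d$ be the projection onto the summands with $|J|<d$. A {\it monomial} with support $J$ is an element $au_k$ with $a\in A\cap\cH_J$. The monomials span a weakly dense $*$-subalgebra of $M$.

Left multiplication by $u_g$ translates supports by $g$, and right multiplication by $L(\Gamma)$ creates no new supports. Every support of the product of a function in $A\cap\cH_J$ with a function in $\cH_{J'}$ lies between $J\triangle J'$ and $J\cup J'$.

If $N$ is tracial, we write the Fourier expansion of $z\in L^2(M\ovt N)$ as $z=\sum_kz(k)u_k$, with $z(k)\in L^2(A\ovt N)$.

\subsection{Intertwining by bimodules.}
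We say that a bounded sequence $z_n\in\cM$ {\it escapes} $R$ if $\|E_R(xz_ny)\|_2\to0$ for all $x,y\in\cM$. By approximation, the same then holds for $y\in L^2(\cM)$. For an inclusion $R\ovt N\subset M\ovt N$ it suffices to test on monomials $x,y\in M$. In particular, $(z_n)$ escapes $A\ovt N$ if and only if $\|z_n(k)\|_2\to0$ for every $k$. It escapes $(A\rtimes\Sigma)\ovt N$ if and only if $\sum_{k\in S_F}\|z_n(k)\|_2^2\to0$ for every $F$.

\begin{theorem}[Popa, {\cite[Theorem 2.1, Corollary 2.3]{Po03}, \cite[Theorem A.1]{Po01}}]\label{popa}
For a subgroup $\cG\subset\cU(\cM)$ and a von Neumann subalgebra $R\subset\cM$, the following are equivalent:
\begin{itemize}
\item no sequence in $\cG$ escapes $R$;
\item some non-zero vector of $L^2(\langle\cM,e_R\rangle)$ commutes with $\cG$;
\item some non-zero projection of finite trace in $\langle\cM,e_R\rangle$ commutes with $\cG$.
\end{itemize}
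In this case we write $\cG\prec R$, or $\cG''\prec R$. If $B$ and $R$ are Cartan subalgebras of a II$_1$ factor and $B\prec R$, then they are unitarily conjugate.
\end{theorem}

\begin{remark}\label{average}
In a unitary representation of a group $\cG$, the closed convex hull of the orbit of $\xi$ contains the projection of $\xi$ onto the invariant vectors. Consider countably many non-negative coefficients $\langle\pi_i(\cdot)\xi_i,\eta_i\rangle$, where each $\xi_i$ is orthogonal to the invariant vectors. Applying the previous sentence to finite direct sums, we find one sequence in $\cG$ along which all of them tend to $0$.

If $\cG\nprec R$, then $\|E_R(xuy)\|_2^2=\Tr(u\,ye_Ry^*\,u^*\,x^*e_Rx)$ is such a coefficient. In particular, if $\cG\nprec R_1$ and $\cG\nprec R_2$, some sequence in $\cG$ escapes both $R_1$ and $R_2$.
\end{remark}

\subsection{Weak containment.}
An $M$-bimodule is {\it weakly coarse} if it is weakly contained in $L^2(M)\otimes L^2(M)$. A unitary representation is {\it tempered} if it is weakly contained in the regular representation. Weak containment of bimodules is preserved by direct sums, restrictions, tensor products and Connes tensor products. The trivial bimodule of an amenable tracial von Neumann algebra is weakly coarse. See \cite{Co76,AD95} for these facts.

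\begin{lemma}\label{coarse}
Suppose $M=C\rtimes G$ with $C$ abelian. Let $\cK=\bigoplus_j\cK_j$ be an $M$-bimodule, where each $\cK_j$ is a $C$-$M$-subbimodule. Assume that $G$ acts on the index set with amenable stabilizers, and that left multiplication by $g\in G$ maps $\cK_j$ onto $\cK_{gj}$. Then $\cK$ is weakly coarse.
\end{lemma}

\begin{proof}
The algebras $P_j=C\rtimes\operatorname{Stab}(j)$ are amenable, and $\cK$ is the direct sum, over orbit representatives $j$, of the bimodules $L^2(M)\otimes_{P_j}L^2(P_j)\otimes_{P_j}\cK_j$. Each of these is weakly contained in $L^2(M)\otimes\cK_j$, which embeds in a multiple of the coarse bimodule.
\end{proof}

\section{Intertwining of rigid groups of unitaries}

In this section $N$ is any tracial von Neumann algebra and $\cM=M\ovt N$.

\subsection{The resampling deformation.}
Fix $0<t<1$. Equip $\tilde X_0=X_0\times X_0\times\{0,1\}$ with the law of the following random point $(x,x',r)$. With probability $1-t$ we have $r=0$, and $x=x'$ has law $\mu_0$. With probability $t$ we have $r=1$, and $x,x'$ are independent with law $\mu_0$. Let $\Sigma$ act diagonally on $(x,x')$, coinduce this action, and put
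$$\tilde M=L^\infty(\tilde X_0^I)\rtimes\Gamma,\qquad\tilde\cM=\tilde M\ovt N .$$
We regard $\cM$ as a subalgebra of $\tilde\cM$ through the variables $x$. The variables $x'$ give a second trace preserving embedding $\alpha_t:\cM\to\tilde\cM$.

The operator $E_{\cM}\circ\alpha_t$ multiplies $\cH_Ju_k\otimes L^2(N)$ by $(1-t)^{|J|}$. Since $1-s\le1-s^2$ for $s\in[0,1]$, we get, for every $z\in\cM$,
\begin{equation}\label{transversal}
\lim_{t\to0}\|\alpha_t(z)-z\|_2=0\quad\text{and}\quad
\|\alpha_t(z)-z\|_2^2\le2\|\alpha_t(z)-E_{\cM}(\alpha_t(z))\|_2^2 .
\end{equation}

If $\Sigma$ is amenable, then $L^2(\tilde M)\ominus L^2(M)$ is weakly coarse. To see this, apply Lemma \ref{coarse} to the subspaces $\cK_J$, $J\ne\emptyset$, of vectors whose Fourier coefficients lie in $L^2(\tilde X_0)\ominus L^2(X_0)$ at the points of $J$ and in $L^2(X_0)$ elsewhere.

\begin{lemma}\label{angle}
Let $\xi\in L^2(\tilde\cM)$ and $\eta=E_{\cM}(\xi)$. Let $z_n\in\cM$ be contractions with $z_n\xi=\xi\alpha_t(z_n)$.
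\begin{enumerate}
\item If $(z_n)$ escapes $A_F\ovt N$ for every $F$, then $\|(z_n\eta)(k)\|_2\to0$ for every $k\in\Gamma$.
\item If $(z_n)$ escapes $(A\rtimes\Sigma)\ovt N$ and $L(\Gamma)\ovt N$, then $\|z_n\eta\|_2\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon>0$. Choose $\xi_0$ with $\|\xi-\xi_0\|_2\le\varepsilon$ which is a finite sum of elements $(\otimes_if_i)u_g\otimes y$. Here $y\in N$, each $f_i$ is a product $a(x)a'(x')a''(r)$ of bounded functions, and $f_i=1$ for all but finitely many $i$. Each term can also be written as $u_g(\otimes_if'_i)\otimes y$, with $f_i'$ of the same form. Choose $F$ and finite dimensional subspaces $V_i\subset A_{\{i\}}$, $i\in F$, containing $1$, such that in both expressions the factor at $i$ equals $1$ for $i\notin F$ and has $a,a'\in V_i$ for $i\in F$.

Put $V=\otimes_{i\in F}V_i\subset A_F$. Let $\mathcal Z$ be the space of all $\zeta\in L^2(\cM)$ such that
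$$\zeta(k)\in L^2(A_{F\cup kF}\ovt N)\ \text{ for all }k,\qquad
\zeta(k)\in \operatorname{span}(V\sigma_k(V))\otimes L^2(N)\ \text{ for }k\notin S_F .$$

\noindent{\bf Claim.} For every $n$, the distance from $z_n\eta$ to $\mathcal Z$ is at most $3\varepsilon/\sqrt t$.

\smallskip
\noindent{\it Proof of the Claim.}
Fix $k\in\Gamma$. We define two projections on the $i$-th copy of $L^2(\tilde X_0)$.
\begin{itemize}
\item For $i\notin kF$, the range of $P_i$ consists of the functions of $x$. For $i\in kF$, it consists of the functions whose restriction to $\{r=1\}$ lies in $L^2(X_0)\otimes\sigma_k(V_{k^{-1}i})$.
\item For $i\notin F$, the range of $Q_i$ consists of the functions of $x'$. For $i\in F$, it consists of the functions whose restriction to $\{r=1\}$ lies in $V_i\otimes L^2(X_0)$.
\end{itemize}
Put $T_i=P_i\wedge Q_i$. Then $\|Q_iP_i-T_i\|\le\sqrt{1-t}$, as we check case by case.
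\begin{itemize}
\item If $i\notin F\cup kF$, then $Q_i$ maps a mean zero function $f(x)$ to $(1-t)f(x')$. The range of $T_i$ is $\mathbb C1$.
\item If $i\in F\setminus kF$, then $Q_i$ fixes $f(x)$ for $f\in V_i$, and maps it to $f(x)1_{\{r=0\}}$ for $f\perp V_i$. The range of $T_i$ is $V_i$.
\item The case $i\in kF\setminus F$ is symmetric. The range of $T_i$ is $\alpha_t(\sigma_k(V_{k^{-1}i}))$.
\item If $i\in F\cap kF$, then $P_i$ and $Q_i$ commute.
\end{itemize}
All these projections fix $1$. Let $P,Q,T$ be their tensor products over $I$, tensored with the identity of $L^2(N)$. Each $Q_iP_i$ is the direct sum of the identity on the range of $T_i$ and an operator of norm at most $\sqrt{1-t}$. Hence $\|QP-T\|\le\sqrt{1-t}$. For $f=Pf$ and $f'=Qf'$, it follows that
$$t\|f-Tf\|_2^2\le\|f-Qf\|_2^2\le\|f-f'\|_2^2 .$$

By the choice of $F$ and $V_i$, this applies to $f=(z_n\xi_0)(k)$ and $f'=(\xi_0\alpha_t(z_n))(k)$. Sum over $k$ and use $\|z_n\xi_0-\xi_0\alpha_t(z_n)\|_2\le2\varepsilon$. We find that $z_n\xi$ is within $\varepsilon+2\varepsilon/\sqrt t$ of a vector whose $k$-th coefficient lies in the range of the corresponding projection $T$, for every $k$. The map $E_{\cM}$ sends such a vector into $\mathcal Z$, because $E_{\cM}(\alpha_t(a))=(1-t)a+t\tau(a)1$ for $a\in A_{\{i\}}$. It sends $z_n\xi$ to $z_n\eta$.
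\hfill$\square$

\smallskip
The Claim gives
$$\|(z_n\eta)(k)\|_2\le\|E_{A_{F\cup kF}\ovt N}(z_n\eta u_k^*)\|_2+3\varepsilon/\sqrt t .$$
As $\varepsilon$ is arbitrary, (1) follows.

For (2), let $(a_i)$ be an orthonormal basis of $V$. If $k\notin S_F$, the functions $a_i\sigma_k(a_j)$ are orthonormal. So the projection of any $\zeta\in L^2(\cM)$ onto $\mathcal Z$ has squared norm at most
$$\sum_{k\in S_F}\|\zeta(k)\|_2^2+\sum_{i,j}\|E_{L(\Gamma)\ovt N}(a_i^*\zeta a_j^*)\|_2^2 .$$
For $\zeta=z_n\eta$ this tends to $0$. Thus $\limsup_n\|z_n\eta\|_2\le3\varepsilon/\sqrt t$, which proves (2).
\end{proof}

\subsection{Controlling normalizers.}
A subgroup is {\it subnormal} if it is joined to the ambient group by a finite chain of subgroups, each normal in the next.

\begin{lemma}\label{normalizer}
Let $\cG_0$ be a subnormal subgroup of a group $\cG\subset\cU(\cM)$. Let $(R_0,R)$ be one of the pairs
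$$\big(A\ovt N,\ (A\rtimes\Sigma)\ovt N\big),\qquad\big((A\rtimes\Sigma)\ovt N,\ L(\Gamma)\ovt N\big).$$
If $\cG_0\nprec R_0$ and $\cG_0\prec R$, then $\cG\prec R$.
\end{lemma}

\begin{proof}
By induction we may assume that $\cG_0$ is normal. Take $z_n\in\cG_0$ escaping $R_0$. For the first pair, let $m_1,m_2,\dots$ be the unitaries $u_{\phi(i)}$, $i\in I$. For the second, let them be an orthonormal basis of $L^2(X)$ contained in $\bigcup_FA_F$. The projections $p_d=\sum_{i\le d}m_ie_Rm_i^*$ increase to $1$, and
\begin{equation}\label{trace}
\Tr(z_np_dz_n^*p_d)=\sum_{i,j\le d}\|E_R(m_i^*z_nm_j)\|_2^2 .
\end{equation}

For fixed $d$, the upper limit of \eqref{trace} as $n\to\infty$ is at most $\kappa$. Indeed, for the first pair the sum equals $\sum_k|kF\cap F|\,\|z_n(k)\|_2^2$, where $F$ consists of the first $d$ points of $I$, and we apply \eqref{malnormal}. For the second pair, take $F$ with $m_1,\dots,m_d\in A_F$. The contribution of the Fourier indices $k\in S_F$ tends to $0$. For $k\notin S_F$ the functions $m_i\sigma_k(m_j^*)$ are orthonormal, so these indices contribute at most $1$ by Bessel's inequality.

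Let $f\in\langle\cM,e_R\rangle$ be a projection of finite trace commuting with $\cG_0$. We have $\Tr(f)=\Tr(z_nfz_n^*f)$ and $0\le p_dfp_d\le p_d$, so
$$\Tr(f)\le\Tr(z_np_dz_n^*p_d)+2\|f\|_{2,\Tr}\|f-p_dfp_d\|_{2,\Tr}.$$
Letting $n\to\infty$ and then $d\to\infty$ gives $\Tr(f)\le\kappa$. These projections $f$ form an upward directed family, so their supremum has trace at most $\kappa$. It is non-zero since $\cG_0\prec R$, and it commutes with $\cG$ by normality.
\end{proof}

\section{Rigidity from property (T) and measure equivalence}

\begin{assumption}\label{assumption}
The group $\Gamma$ is icc and $\Sigma$ is amenable and almost malnormal. Moreover, $\Gamma$ is measure equivalent to a group $H$ with an infinite subnormal subgroup $H_0$ such that either
\begin{itemize}
\item $H_0<H$ has the relative property (T), or
\item the centralizer of $H_0$ in $H$ is non-amenable.
\end{itemize}
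\end{assumption}

In both cases $H$ is non-amenable. Amenability is invariant under measure equivalence, so $\Gamma$ is non-amenable and $[\Gamma:\Sigma]=\infty$. The assumption holds in Theorem \ref{A}, with $H=\Gamma$. It holds in Theorem \ref{B}, since one factor of the product is non-amenable and we can take the other as $H_0$.

Let $N$ be tracial. We call a homomorphism $w:\Gamma\to\cU(M\ovt N)$ {\it tempered} if, for every weakly coarse $M$-bimodule $\cK$, the representation $\Ad w$ of $\Gamma$ on $\cK\otimes L^2(N)$ is tempered.

\begin{theorem}\label{rigid}
Under Assumption \ref{assumption}, let $w:\Gamma\to\cU(M\ovt N)$ be a tempered homomorphism. If $w_g$ escapes $A_F\ovt N$ as $g\to\infty$, for every $F$, then $w(\Gamma)\prec L(\Gamma)\ovt N$.
\end{theorem}

\begin{proof}
Let $\Omega$ be a measure equivalence coupling of $\Gamma$ and $H$, scaled so that a $\Gamma$-fundamental domain $Z$ has measure $1$. For $h\in H$ and $z\in Z$, define $\gamma(h,z)\in\Gamma$ by the condition $h\cdot z:=\gamma(h,z)hz\in Z$. This gives a pmp action $H\car Z$ and a cocycle $\gamma$. The representation of $H$ on $L^2(\Omega)$ is a multiple of the regular one. So for fixed $g$, the measure of $\{\gamma(h,\cdot)=g\}=Z\cap h^{-1}g^{-1}Z$ tends to $0$ as $h\to\infty$.

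Put $\hat N=N\ovt(L^\infty(Z)\rtimes H)$ and $\cM=M\ovt\hat N$. Denote by $U_h$ the canonical unitaries of $L^\infty(Z)\rtimes H$. By the cocycle identity,
$$\hat w_h=\sum_{g\in\Gamma}w_g\otimes U_h1_{\{\gamma(h,\cdot)=g\}}$$
defines a homomorphism $\hat w:H\to\cU(\cM)$. For $x,y\in M$ we have, as $h\to\infty$,
\begin{equation}\label{escape}
\|E_{A_F\ovt\hat N}(x\hat w_hy)\|_2^2=\int_Z\|E_{A_F\ovt N}(xw_{\gamma(h,z)}y)\|_2^2\,dz\to0 .
\end{equation}

\noindent{\bf Claim 1.} If $\cK$ is a weakly coarse $M$-bimodule, then the representation $\Ad\hat w$ of $H$ on $\cK\otimes L^2(\hat N)$ is tempered.

\smallskip
\noindent{\it Proof of Claim 1.}
Let $\pi=\Ad w$ on $\cK\otimes L^2(N)$. On the subspace $\mathcal L=L^2(Z,\cK\otimes L^2(N))$, the representation $\Ad\hat w$ is the induced representation
$$(\hat\pi(h)f)(h\cdot z)=\pi(\gamma(h,z))f(z).$$
Induction preserves weak containment, since the coefficients of $\hat\pi(h)$ on elementary tensors are $\ell^1$-combinations of coefficients of $\pi$, with weights independent of $\pi$. The regular representation of $\Gamma$ induces $L^2(\Omega)$. Hence $\hat\pi$ is tempered. The decomposition $\cK\otimes L^2(\hat N)=\bigoplus_{h\in H}\hat w_h\mathcal L$ identifies $\Ad\hat w$ with the tensor product of $\hat\pi$ and the conjugation representation on $\ell^2(H)$. This is tempered by Fell absorption.
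\hfill$\square$

\smallskip
\noindent{\bf Claim 2.} For every $\varepsilon>0$ there are $t\in(0,1)$ and $\xi\in L^2(\tilde\cM)$ such that $\|\xi-1\|_2\le\varepsilon$ and $u\xi=\xi\alpha_t(u)$ for all $u\in\hat w(H_0)$.

\smallskip
\noindent{\it Proof of Claim 2.}
By \eqref{transversal}, the vector $1$ is almost invariant, as $t\to0$, for the representations $\xi\mapsto\hat w_h\xi\alpha_t(\hat w_h)^*$ of $H$. This settles the case of the relative property (T).

Suppose that the centralizer of $H_0$ is non-amenable. Then there are a finite subset $K$ of this centralizer and $C>0$ such that $\|\zeta\|\le C\sum_{h\in K}\|\rho(h)\zeta-\zeta\|$ for every tempered representation $\rho$ of $H$ and every vector $\zeta$. Let $u\in\hat w(H_0)$. By Claim 1, the inequality applies to
$$\zeta=\alpha_t(u)-E_{\cM}(\alpha_t(u))\in(L^2(\tilde M)\ominus L^2(M))\otimes L^2(\hat N).$$
Since $\alpha_t(u)$ commutes with $\alpha_t(\hat w_h)$ for $h\in K$, we get
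$$\|\zeta\|_2\le2C\sum_{h\in K}\|\alpha_t(\hat w_h)-\hat w_h\|_2 .$$
By \eqref{transversal}, for small $t$ we have $\|u\alpha_t(u)^*-1\|_2\le\varepsilon$ for all $u\in\hat w(H_0)$. Remark \ref{average} now provides $\xi$.
\hfill$\square$

\smallskip
\noindent{\bf Claim 3.} $\hat w(H)\prec L(\Gamma)\ovt\hat N$.

\smallskip
\noindent{\it Proof of Claim 3.}
Let $h_n\to\infty$ in $H_0$. By \eqref{escape}, Claim 2 and Lemma \ref{angle}(1), we have $\limsup_n\|\hat w_{h_n}(k)\|_2\le\varepsilon$ for all $k\in\Gamma$ and $\varepsilon>0$. Thus $\hat w(H_0)\nprec A\ovt\hat N$.

The bimodule $L^2(\langle M,e_{A\rtimes\Sigma}\rangle)=L^2(M)\otimes_{A\rtimes\Sigma}L^2(M)$ is weakly coarse, and $H$ is non-amenable. So Claim 1 gives $\hat w(H)\nprec(A\rtimes\Sigma)\ovt\hat N$. By Lemma \ref{normalizer}, also $\hat w(H_0)\nprec(A\rtimes\Sigma)\ovt\hat N$.

If we had $\hat w(H_0)\nprec L(\Gamma)\ovt\hat N$, some sequence in $\hat w(H_0)$ would escape both of these algebras. Lemma \ref{angle}(2) would give $E_{\cM}(\xi)=0$ for the vector of Claim 2, which is impossible when $\varepsilon<1$. Hence $\hat w(H_0)\prec L(\Gamma)\ovt\hat N$, and Lemma \ref{normalizer} applies again.
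\hfill$\square$

\smallskip
It remains to return to $\Gamma$. By Claim 3, some non-zero projection of finite trace in $\langle M,e_{L(\Gamma)}\rangle\ovt\hat N$ commutes with $\hat w(H)$. Apply the conditional expectation of $\hat N$ onto $N\ovt L^\infty(Z)$. We obtain a non-zero measurable map $f$ from $Z$ to the positive cone of $L^2(\langle M,e_{L(\Gamma)}\rangle\ovt N)$ with $f(h\cdot z)=\Ad w_{\gamma(h,z)}(f(z))$.

The $\Gamma$-equivariant extension of $f$ to $\Omega$ is $H$-invariant, so it descends to the finite measure space $\Omega/H$. The integral of $f/(1+\|f\|_2)$ over $\Omega/H$ commutes with $w(\Gamma)$, and it is non-zero by positivity. Theorem \ref{popa} ends the proof.
\end{proof}

\section{Intertwining of Cartan subalgebras}\label{abelian}

This section proves Theorem \ref{C}. We keep only the hypotheses of Section \ref{coinduced}, and we fix a Cartan subalgebra $B\subset M$ which is not unitarily conjugate to $A$. Let $\omega$ be a free ultrafilter on $\mathbb N$.

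Call a bounded sequence $(b_j)$ in $M$ {\it generic} if it escapes $A\rtimes\Sigma$ and $\|\Pi_db_j\|_2\to0$ for every $d$. Multiplication by a monomial changes the size of supports by a bounded amount. So if $(b_j)$ is generic, then so is $(xb_jy)$ for all $x,y\in M$.

\begin{lemma}\label{generic}
There is a generic sequence in $\cU(B)$.
\end{lemma}

\begin{proof}
We have $M\nprec A\rtimes\Sigma$: take $F_n\uparrow I$ and the unitaries $u_{g_n}$ with $g_n\notin S_{F_n}$. We have $M\nprec L(\Gamma)$: take a weakly null sequence in $\cU(A)$. Since $B\nprec A$, two applications of Lemma \ref{normalizer} to $\cU(B)\subset\mathcal N_M(B)$, with $N=\mathbb C$, give $B\nprec A\rtimes\Sigma$ and $B\nprec L(\Gamma)$. So some sequence in $\cU(B)$ escapes both algebras.

Consider the representation $\xi\mapsto b\xi\alpha_{1/2}(b)^*$ of $\cU(B)$ on $L^2(\tilde M)$. By Lemma \ref{angle}(2), its invariant vectors are orthogonal to $1$. Moreover, $\tau(b\alpha_{1/2}(b)^*)\ge2^{-d}\|\Pi_db\|_2^2$ for every $d$. By Remark \ref{average}, this coefficient tends to $0$ along some sequence which escapes $A\rtimes\Sigma$.
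\end{proof}

The next lemma is a form of van der Corput's trick. Its second part is what allows us to work with correlations instead of inclusions.

\begin{lemma}\label{vdc}
Let $\eta\in M^\omega$.
\begin{enumerate}
\item If $\tau(b_j\eta b_j^*\eta^*)\to0$ for every generic sequence in $\cU(B)$, then $E_{B^\omega}(\eta)=0$.
\item If $\|E_{B^\omega}(\eta b_j\eta^*)\|_2\to0$ for every generic sequence in $\cU(B)$, then $\tau(v^*\eta)=0$ for every $v=(v_n)\in M^\omega$ with $v_n\in\mathcal N_M(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A bounded sequence $(\xi_j)$ in a Hilbert space is weakly null if $\lim_j\langle\xi_j,\xi_i\rangle=0$ for every $i$. Fix a generic sequence $(b_j)$ in $\cU(B)$. For each $i$, the sequence $c_j=b_jb_i^*$ is also generic.

(1) For $\xi_j=b_j\eta b_j^*$ we have $\langle\xi_j,\xi_i\rangle=\tau(c_j\eta c_j^*\eta^*)$. So $(\xi_j)$ is weakly null, whereas $E_{B^\omega}(\xi_j)=E_{B^\omega}(\eta)$ for all $j$.

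(2) Put $\xi_j=(vb_j^*v^*)\eta b_j$. Since $vb_jv^*\in\cU(B^\omega)$, we have $|\langle\xi_j,\xi_i\rangle|\le\|E_{B^\omega}(\eta c_j\eta^*)\|_2$. So $(\xi_j)$ is weakly null, whereas $\tau(v^*\xi_j)=\tau(v^*\eta)$ for all $j$.
\end{proof}

\begin{lemma}\label{height}
If $(c_j)$ is generic and $w,w'\in L(\Gamma)^\omega$, then $\|E_{A^\omega}(wc_jw')\|_2\to0$.
\end{lemma}

\begin{proof}
Fix $w'=(w_n')$. The elements $w=(w_n)$ satisfying the conclusion form a $\|\cdot\|_2$-closed subspace of $L(\Gamma)^\omega$. The unitaries $(u_{g_n})$ with $g_n\in\Gamma$ form a group; let $D$ be the von Neumann algebra they generate. Writing $w=E_D(w)+(w-E_D(w))$, we are left with two cases.

Suppose that $w=(u_{g_n})$, and let $y\in L(\Gamma)$ be the weak limit of $w_n'u_{g_n}$ along $\omega$. For $c\in M$, the map $y'\mapsto E_A(cy')$ from $\ell^2(\Gamma)$ to $L^2(A)$ is Hilbert--Schmidt, hence compact. Therefore
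$$\|E_{A^\omega}(wc_jw')\|_2=\lim_{n\to\omega}\|E_A(c_jw_n'u_{g_n})\|_2=\|E_A(c_jy)\|_2\to0 .$$

Suppose that $E_D(w)=0$. Then $\delta_n=\max_g|\tau(w_nu_g^*)|$ tends to $0$ along $\omega$. Let $au_k$ be a monomial whose support $J$ has at least $\kappa$ points. The group $G=\{g:gJ=J\}$ is finite by \eqref{malnormal}, and $\sigma_g(a)\perp\sigma_{g'}(a)$ when $gG\ne g'G$. Thus
$$\|E_A(w_nau_kw_n')\|_2=\Big\|\sum_g\tau(w_nu_g^*)\tau(u_{gk}w_n')\sigma_g(a)\Big\|_2\le|G|^{1/2}\delta_n\|w_n'\|_2\|a\|_2 .$$
So $E_{A^\omega}(wau_kw')=0$. It follows that $\|E_{A^\omega}(wc_jw')\|_2\le\|w\|\|w'\|\|\Pi_\kappa c_j\|_2\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Put $w=(w_n)\in R^\omega$. When $R=L(\Gamma)$, call a monomial $m=au_k$ with support $J$ {\it good} if $|J|\ge3\kappa$. When $R=A_F$, call it good if $k\notin S_F$.

\smallskip
\noindent{\bf Claim.} Let $m$ be good and put $\zeta=wmw^*$. If $(c_j)$ is generic and $(c_j')$ is a bounded sequence in $M$, then $\tau(c_j\zeta c_j'\zeta^*)\to0$.

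\smallskip
\noindent{\it Proof of the Claim for $R=L(\Gamma)$.}
The set $S=\{l\in\Gamma:|lJ\cap J|\ge\kappa\}$ is finite. By Lemma \ref{height}, it is enough to show that for all $c,c'\in M$,
\begin{equation}\label{fourpoint}
|\tau(c\zeta c'\zeta^*)|\le\|m\|^2\|w\|^2\|c'\|_2\sum_{l\in S}\|E_{A^\omega}(w^*cwu_l^*)\|_2 .
\end{equation}
Both sides are $\|\cdot\|_2$-continuous in $c$ and $c'$. So we may assume that all supports of $c$ and $c'^*$ lie in one finite set $F'$. Only finitely many $g$ satisfy $|gF'\cap(J\cup k^{-1}J)|\ge\kappa$. Since $(w_n)$ is weakly null, we can delete the Fourier coefficients of $w_n^*$ at these $g$ without changing $w$.

Put $z_n=w_n^*cw_n$ and $z_n'=w_n^*c'^*w_n$, so that
$$\tau(c\zeta c'\zeta^*)=\lim_{n\to\omega}\langle z_nm,mz_n'\rangle .$$
Every support of $z_n$ or $z_n'$ meets $J\cup k^{-1}J$ in fewer than $\kappa$ points. Hence every support of $mz_n'=au_kz_n'$ contains more than $|J|-\kappa\ge2\kappa$ points of $J$. On the other hand, for $l\notin S$, every support of $z_n(l)u_lm=z_n(l)\sigma_l(a)u_{lk}$ contains fewer than $2\kappa$ points of $J$. Therefore
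$$\langle z_nm,mz_n'\rangle=\sum_{l\in S}\langle z_n(l)u_lm,mz_n'\rangle ,$$
and \eqref{fourpoint} follows from the Cauchy--Schwarz inequality.
\hfill$\square$

\smallskip
\noindent{\it Proof of the Claim for $R=A_F$.}
If two bounded weakly null sequences in $A$ depend on two fixed disjoint sets of coordinates, their product is weakly null. Hence $\zeta_0=w\sigma_k(w^*)$ is represented by a weakly null sequence in $A_{F'}$, where $F'=F\cup kF$. We have $\zeta=a\zeta_0u_k$. Absorbing $a$ into $c_j$ and $u_k$ into $c_j'$, we may replace $\zeta$ by $\zeta_0$.

For $l\notin S_{F'}$, the sequence $\zeta_0^*\sigma_l(\zeta_0)$ is weakly null for the same reason. So for all $a'\in A$ and $c'\in M$,
$$\tau(a'u_l\zeta_0c'\zeta_0^*)=\tau(\zeta_0^*\sigma_l(\zeta_0)\,a'u_lc')=0 .$$
It follows that $|\tau(c_j\zeta_0c_j'\zeta_0^*)|^2\le\|\zeta_0\|^4\|c_j'\|_2^2\sum_{l\in S_{F'}}\|c_j(l)\|_2^2\to0$.
\hfill$\square$

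\smallskip
The Claim, applied to $c_j=x^*b_jx$ and $c_j'=x^*b_j^*x$, and Lemma \ref{vdc}(1) give
$$E_{B^\omega}(xwmw^*x^*)=0\quad\text{for every good monomial }m.$$
Let $(b_j)$ be a generic sequence in $\cU(B)$. Then $(yb_jy^*)$ is generic, so its $\|\cdot\|_2$-distance to the span of the good monomials tends to $0$. Thus $\eta=xwy$ satisfies $\|E_{B^\omega}(\eta b_j\eta^*)\|_2\to0$. By Lemma \ref{vdc}(2), we have $\lim_{n\to\omega}\tau(v_n^*xw_ny)=0$ for every choice of $v_n\in\mathcal N_M(B)$. Since $\omega$ is arbitrary, the theorem follows.
\end{proof}

\section{Proof of the main results}

As noted after Assumption \ref{assumption}, the next statement contains Theorems \ref{A} and \ref{B}.

\begin{theorem}\label{general}
Under Assumption \ref{assumption}, the coinduced action $\Gamma\car X$ is W$^*$-superrigid.
\end{theorem}

\subsection{The comultiplication.}
Let $\Lambda\car Y$ be a free ergodic pmp action with $M=B\rtimes\Lambda$, where $B=L^\infty(Y)$. Denote by $v_\lambda$ the canonical unitaries. Define trace preserving embeddings $\Delta,\Delta':M\to M\ovt M$ by
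$$\Delta(bv_\lambda)=bv_\lambda\otimes v_\lambda,\qquad\Delta'(bv_\lambda)=v_\lambda\otimes bv_\lambda .$$
The following is a version of \cite[Lemma 10.2(5)]{IPV10}.

\begin{lemma}\label{tempered}
The homomorphisms $g\mapsto\Delta(u_g)$ and $g\mapsto\Delta'(u_g)$ are tempered, with $N=M$.
\end{lemma}

\begin{proof}
Let $\cK$ be weakly coarse. The $M\ovt M$-bimodule $\cK\otimes L^2(M)$ is weakly contained in $\mathcal L=(L^2(M)\otimes L^2(M))\otimes L^2(M)$. Regard $\mathcal L$ as an $M$-bimodule through $\Delta$ or $\Delta'$. Its first copy of $L^2(M)$ carries only a left action. Splitting this copy as $\bigoplus_\lambda L^2(B)v_\lambda$ decomposes $\mathcal L$ into $B$-$M$-bimodules which $\Lambda$ permutes freely. So $\mathcal L$ is weakly coarse by Lemma \ref{coarse}. Finally, conjugation by the $u_g$ on the coarse bimodule is a multiple of the regular representation.
\end{proof}

\subsection{Proof of Theorem \ref{general}.}
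We proceed in three steps.

\smallskip
\noindent{\bf Step 1.} $B$ is unitarily conjugate to $A$.

\smallskip
\noindent{\it Proof of Step 1.}
Suppose not, and let $R=L(\Gamma)$ or $R=A_F$. Put $p_g(\lambda)=\|E_B(u_gv_\lambda^*)\|_2^2$, so that $p_g$ is a probability measure on $\Lambda$. For fixed $\lambda$, Theorem \ref{C} gives
$$p_g(\lambda)\le\|E_B(u_gv_\lambda^*)\|_1=\sup_{b\in\cU(B)}|\tau((bv_\lambda)^*u_g)|\to0\qquad(g\to\infty).$$
For $x,y\in M$, the elements $w_\lambda=E_R(xv_\lambda y)$ are bounded and tend weakly to $0$ as $\lambda\to\infty$. So Theorem \ref{C} also gives
$$\|w_\lambda\|_2^2=\tau(v_\lambda^*x^*w_\lambda y^*)\to0\qquad(\lambda\to\infty).$$
Combining the two limits, we obtain
$$\|E_{R\ovt M}((x\otimes1)\Delta'(u_g)(y\otimes1))\|_2^2=\sum_\lambda p_g(\lambda)\|w_\lambda\|_2^2\to0\qquad(g\to\infty).$$
Thus $\Delta'(u_g)$ escapes $L(\Gamma)\ovt M$ as well as every $A_F\ovt M$. In view of Lemma \ref{tempered}, this contradicts Theorem \ref{rigid}.
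\hfill$\square$

\smallskip
We may now assume that $B=A$. By Singer's theorem \cite{Si55}, $\Lambda$ acts on $X$ with the same orbits as $\Gamma$. Let $c:\Gamma\times X\to\Lambda$ be the cocycle defined by $gx=c(g,x)x$.

\smallskip
\noindent{\bf Step 2.} $\inf_{g\in\Gamma}\,(\mu\times\mu)\{(x,x'):c(g,x)=c(g,x')\}>0$.

\smallskip
\noindent{\it Proof of Step 2.}
Let $q_{g,\lambda}\in A$ be the indicator function of $\{c(g,\cdot)=\lambda\}$. Then $u_gq_{g,\lambda}\in Av_\lambda$, so
$$\Delta(u_g)=\sum_\lambda u_gq_{g,\lambda}\otimes v_\lambda .$$
In particular, $\Delta(u_g)$ escapes $A\ovt M$ as $g\to\infty$. Theorem \ref{rigid} gives $\Delta(L(\Gamma))\prec L(\Gamma)\ovt M$. For monomials $m,m'$, the same formula shows that
$$\|E_{L(\Gamma)\ovt M}((m\otimes1)\Delta(u_g)(m'\otimes1))\|_2^2\le\|m\|^2\|m'\|^2\sum_\lambda\tau(q_{g,\lambda})^2 .$$
The last sum is the measure in the statement. It is bounded below, since no sequence $\Delta(u_{g_n})$ escapes $L(\Gamma)\ovt M$.
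\hfill$\square$

\smallskip
\noindent{\bf Step 3.} The actions of $\Gamma$ and $\Lambda$ are conjugate.

\smallskip
\noindent{\it Proof of Step 3.}
Give $\Lambda$ the counting measure, and let $\Gamma$ act on $X\times X\times\Lambda$ by
$$g(x,x',\lambda)=(gx,gx',c(g,x)\lambda c(g,x')^{-1}).$$
Apply Remark \ref{average} to the indicator function of $X\times X\times\{e\}$. By Step 2, we get a non-zero invariant function $f\in L^2(X\times X\times\Lambda)$.

Let $\Gamma\times\Lambda$ act on $W=X\times\Lambda$ by $(g,s)(x,\lambda)=(gx,c(g,x)\lambda s^{-1})$. The set $X\times\{e\}$ is a fundamental domain for each of the two groups, so each acts on $L^2(W)$ by a multiple of its regular representation. The maps $(x,\lambda)\mapsto x$ and $(x,\lambda)\mapsto\lambda^{-1}x$ identify $\Gamma\car W/\Lambda$ and $\Lambda\car W/\Gamma$ with the two given actions. The invariance of $f$ implies that the map
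$$\Phi:W\to L^2(W),\qquad\Phi(x,\lambda)(x',\lambda')=f(x,x',\lambda\lambda'^{-1}),$$
is $(\Gamma\times\Lambda)$-equivariant.

The distance between the $\Lambda$-orbits of $\Phi(x,e)$ and $\Phi(x',e)$ is a $\Gamma$-invariant function on $X\times X$. By weak mixing it is essentially constant, and the constant is $0$ because $L^2(W)$ is separable. In a multiple of the regular representation, orbits are closed and non-zero vectors have finite stabilizers. So $\Phi$ takes almost all its values in a single orbit $\Lambda\eta$, where $\eta\ne0$ has a finite stabilizer $\Lambda_0<\Lambda$. The set $E=\Phi^{-1}(\eta)$ has measure $|\Lambda_0|$, and $\Lambda E=W$ up to a null set.

Let $G<\Gamma\times\Lambda$ be the stabilizer of $\eta$. Since $\Phi$ equals $g\eta$ on the non-null set $gE$, we have $\Gamma\eta\subset\Lambda\eta$. Thus $G$ projects onto $\Gamma$. The finite group $G\cap\Gamma$ is therefore normal in $\Gamma$, and so it is trivial because $\Gamma$ is icc. Hence the $\Gamma$-translates of $E$ are disjoint, and $E$ has measure at most $1$.

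It follows that $\Lambda_0=\{e\}$ and that $E$ is a fundamental domain for both groups. So $\Gamma$ and $\Lambda$ both act freely and transitively on $\Lambda\eta$, and $G$ is the graph of an isomorphism $\Gamma\to\Lambda$. The quotient maps identify $G\car E$ with $\Gamma\car W/\Lambda$ and with $\Lambda\car W/\Gamma$. This proves Step 3 and the theorem.
\hfill$\blacksquare$

\begin{remark}\label{nonprime}
In \cite[Theorem 6.3]{Dr17}, the hypothesis on $H$ is that it is non-amenable and $L(H)=R_1\ovt R_2$, with neither algebra of type I. To cover this case, only the proof of Theorem \ref{rigid} needs to be modified.

Since $L(H)$ has no amenable direct summand, we may assume that $R_1$ has none. Choose a non-zero central projection $p\in R_2$ with $R_2p$ diffuse. Embed $L(H)$ in $\cM$ through $\hat w$, and replace $\hat w(H_0)\subset\hat w(H)$ by $\cG_0=\cU(R_2p)\subset\cG=\cU(R_1)\cG_0$. Theorem \ref{popa} and Lemma \ref{normalizer} hold unchanged for groups of unitaries of $p\cM p$, with vectors and projections cut down by $p$. Such a projection commutes with $\cG$ exactly when it commutes with $\hat w(H)$.

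For Claim 2, the decomposition in Claim 1 shows that $\cK\otimes L^2(\hat N)$ is the $L(H)$-bimodule associated with the tempered representation $\hat\pi$, so it is weakly coarse. For $u\in\cG_0$, the vectors $\zeta$ of Claim 2 satisfy $\|\zeta y\|_2\le\|y\|_2$ and $\|y\zeta-\zeta y\|_2\le2\|\alpha_t(y)-y\|_2$ for $y\in R_1$. They tend to $0$ uniformly in $u$ as $t\to0$, since otherwise $R_1$ would have an amenable direct summand \cite[Lemma 2.3]{IPV10}. This gives Claim 2 with $\xi=p\xi$ and $\|\xi-p\|_2\le\varepsilon$.

In Claim 3, take $\varepsilon<\|p\|_2$ and use a weakly null sequence $z_n\in\cG_0$ in place of $\hat w_{h_n}$. It escapes $A_F\ovt\hat N$ by \eqref{escape}, because for $x,y\in M$,
$$\|E_{A_F\ovt\hat N}(xz_ny)\|_2^2=\sum_{h\in H}|\tau(z_n\hat w_h^*)|^2\,\|E_{A_F\ovt\hat N}(x\hat w_hy)\|_2^2 .$$
The rest of the proof is the same.
\end{remark}

\end{document}
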